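\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{A Short Proof of Low Correlation Noise Stability\\ for Symmetric Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heilman proved that, for small correlation, the most noise stable symmetric subset of the line with a given Gaussian measure is a centered interval or the complement of one. We prove this theorem, in its two-set form and with its equality cases, by one integration by parts and two pointwise bounds on the Gaussian kernel. For sets of measures $a$ and $b$, the proof applies whenever $9\rho^{2}<a(1-a)b(1-b)$, which enlarges the known range of correlations. We also give a brief derivation of Heilman's instability result for large balls in higher dimensions.
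\end{abstract}
\maketitle

\section{Introduction}

The noise stability of a set is the probability that two correlated Gaussian vectors both land in it. When only the measure of the set is prescribed, the optimal sets are known.

\begin{theorem}[\cite{Bor85}]
For positive correlation, no subset of $\R^{n}$ is more noise stable than a half space of the same Gaussian measure.
\end{theorem}

Call $A\subset\R^{n}$ symmetric if $A=-A$. Half spaces are not symmetric, and the first candidates to replace them are centered balls and their complements. Heilman \cite{Hei15} showed that, for small correlation, these candidates are optimal when $n=1$ and can fail to be optimal when $n\geq2$. Our purpose is to give a short, elementary proof of his one-dimensional theorem.

\subsection{Previous Work}

Barthe \cite{Bar01} raised the symmetric problem for Gaussian surface area. The version for noise stability comes from work of Chakrabarti and Regev on communication complexity \cite{CR12}; see also \cite{OD12}. The surface area problem, which corresponds to correlation tending to $1$, has since been studied in \cite{Hei17,BJ18,BCJ26,Mil26}, among other papers.

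For small correlation, the only earlier proof that we know is the original one \cite[Sections 2--8]{Hei15}. It obtains an optimal pair of sets by weak compactness and shows, by a stability estimate for the second Hermite coefficient, that this pair is near the conjectured one. It then describes the sets by a first variation condition, locates them in a bounded region by estimating Hermite series, and removes their distant parts by an infinite iteration.

We keep from \cite{Hei15} the insight that the second Hermite coefficient governs the problem. Two other ingredients are standard. Expanding an interaction energy around the expected optimizer, and playing the linear term against the quadratic one, is familiar from quantitative rearrangement inequalities \cite{Chr17,FL19}. Moving two derivatives onto a kernel, so that only distribution functions remain, is the device behind Hoeffding's covariance identity \cite{Hoe40}; mixed derivatives play a similar role in \cite{Lor53}.

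\subsection{Basic Definitions}

All sets are measurable, and $\gamma_{n}$ is the standard Gaussian measure on $\R^{n}$.

\begin{definition}[Noise Stability]
For $\rho\in[-1,1]$, a bounded function $f$ on $\R^{n}$, and $A,B\subset\R^{n}$, put
$$T_{\rho}f(x)=\int_{\R^{n}}f(\rho x+\sqrt{1-\rho^{2}}\,y)\,d\gamma_{n}(y),\qquad
S_{\rho}(A,B)=\int_{A}T_{\rho}1_{B}\,d\gamma_{n}.$$
The \emph{noise stability} of $A$ is $S_{\rho}(A,A)$.
\end{definition}

The function $S_{\rho}$ is symmetric in its two arguments, and
\begin{equation}\label{comp}
S_{\rho}(A,B^{c})=\gamma_{n}(A)-S_{\rho}(A,B),\qquad
S_{\rho}(A^{c},B^{c})=1-\gamma_{n}(A)-\gamma_{n}(B)+S_{\rho}(A,B).
\end{equation}
Let $I_{a}$ be the centered ball of Gaussian measure $a$, and let $r_{a}$ be its radius. The outer set $O_{a}=(I_{1-a})^{c}$ also has measure $a$. For $A\subset\R$, write
$$c(A)=\int_{A}(1-x^{2})\,d\gamma_{1}(x)=-c(A^{c}).$$
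Up to a constant factor, this is the second Hermite coefficient of $1_{A}$.

\subsection{The Symmetric Gaussian Problem}

\begin{conj}[{see \cite[Conjectures 2 and 3]{Hei15}}]\label{SGP}
Fix $0<a,b<1$ and $\rho\in[-1,1]$.
\begin{itemize}
\item[(i)] One of the pairs $(I_{a},O_{b})$, $(O_{a},I_{b})$ minimizes $S_{\rho}(A,B)$ subject to $A=-A$, $\gamma_{n}(A)=a$ and $\gamma_{n}(B)=b$.
\item[(ii)] One of the sets $I_{a}$, $O_{a}$ maximizes $S_{\rho}(A,A)$ subject to $A=-A$ and $\gamma_{n}(A)=a$.
\end{itemize}
\end{conj}

For $\rho<0$, the formulation of (i) in \cite{Hei15} also requires $B=-B$. We will not need that assumption.

\subsection{Our Contribution}

We prove Heilman's theorem in the following form.

\begin{theorem}[First Main Theorem]\label{main}
Let $n=1$, let $0<a,b<1$, and suppose that
\begin{equation}\label{range}
0<9\rho^{2}<a(1-a)b(1-b).
\end{equation}
Let $A,B\subset\R$ satisfy $A=-A$, $\gamma_{1}(A)=a$ and $\gamma_{1}(B)=b$. Define $(A^{*},B^{*})$ to be $(I_{a},I_{b})$ if $c(A)\geq0$, and $(O_{a},O_{b})$ otherwise. Then
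$$S_{\rho}(A,B)\leq S_{\rho}(A^{*},B^{*}),$$
with equality only if $A=A^{*}$ and $B=B^{*}$ up to null sets.
\end{theorem}

\begin{cor}[Conjecture \ref{SGP} on the Line]\label{cor}
Let $n=1$. Part (i) of Conjecture \ref{SGP} holds if $9\rho^{2}<a(1-a)b(1-b)$, and part (ii) holds if $3|\rho|<a(1-a)$. If also $\rho\neq0$, there are no other optimizers, up to null sets.
\end{cor}
\begin{proof}
If $\rho=0$, then $S_{\rho}(A,B)=ab$ for all admissible sets. Otherwise, for (i) apply Theorem \ref{main} to $(A,B^{c})$ and use \eqref{comp}. For (ii) apply it to $(A,A)$.
\end{proof}

Put $m=\min(a,1-a,b,1-b)$. Corollary \ref{cor} covers all $|\rho|<m/6$, while the hypotheses of \cite[Theorems 1.5 and 8.1]{Hei15} each force $|\rho|<m^{20}/1000$. So Corollary \ref{cor} contains \cite[Theorem 1.5]{Hei15}.

The restatement \cite[Theorem 8.1]{Hei15} adds that the better of the two candidate pairs is the one with the smaller value of $c(A)c(B)$. The pairs tie when $a=b$. The next proposition settles the case $a>b$, and hence by symmetry the case $a<b$: the smaller set goes outside.

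\begin{prop}[Comparison of the Two Candidates]\label{which}
Let $n=1$, $0<b<a<1$ and $0<|\rho|<1$. Then
$$S_{\rho}(I_{a},O_{b})<S_{\rho}(O_{a},I_{b})\qquad\text{and}\qquad c(I_{a})c(O_{b})<c(O_{a})c(I_{b}).$$
\end{prop}

For completeness we also treat the higher dimensional results \cite[Theorems 1.7 and 1.8]{Hei15}. Let $A_{0}\subset\R^{n}$ be the centered ball of radius $r$ or its complement, and let $\Sigma=\partial A_{0}$. By a \emph{variation} we mean the images $A_{t}$ of $A_{0}$ under the flow of a smooth vector field, such that $\gamma_{n}(A_{t})=\gamma_{n}(A_{0})+o(t^{2})$ and such that the radial component $f$ of the field satisfies $\int_{\Sigma}f^{2}=1$. Put
$$F(A)=\sum_{i=1}^{n}\Big(\int_{A}(1-x_{i}^{2})\,d\gamma_{n}(x)\Big)^{2}.$$

\begin{theorem}[Local Optimality and Non-Optimality]\label{local}
Let $n\geq2$. Along every variation, $F(A_{t})$ has derivative zero at $t=0$. Its second derivative there is negative for every variation if $r^{2}<n+2$, and is positive for some variation through symmetric sets if $r^{2}>n+2$. For $0<|\rho|<\rho_{0}(n,r)$, the same statements hold for $S_{\rho}(A_{t},A_{t})$ along variations through symmetric sets.
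\end{theorem}

In \cite{Hei15}, strict negativity is also asserted for $r^{2}=n+2$. At that radius the second derivative of $F$ vanishes for some variation, as the proof below shows, and we make no claim about the second derivative of $S_{\rho}$.

\subsection{General Framework}

We compare an arbitrary pair $(A,B)$ directly with $(I_{a},I_{b})$. Let $U$ and $V$ be the primitives on $[0,\infty)$, with respect to Gaussian measure, of $1_{I_{a}}-1_{A}$ and of the even part of $1_{I_{b}}-1_{B}$. The proof has three steps.
\begin{itemize}
\item[(i)] The functions $U$ and $V$ are nonnegative and have Gaussian tails.
\item[(ii)] The difference $S_{\rho}(I_{a},I_{b})-S_{\rho}(A,B)$ is a gain linear in $U$ and $V$, minus a loss bilinear in them. By (i), pointwise bounds on the kernel control both in terms of the same two weighted integrals of $U$ and $V$.
\item[(iii)] An inequality between these two numbers shows that the gain exceeds the loss.
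\end{itemize}
Every error term in (ii) is proportional to one of the two numbers. This is why we need neither an optimizer nor an iteration.

\subsection{Organization}

Section \ref{secest} collects the elementary estimates, and Section \ref{secmain} proves Theorem \ref{main}. Sections \ref{secwhich} and \ref{seclocal} prove Proposition \ref{which} and Theorem \ref{local}, which are not used in the proof of Theorem \ref{main}.

\subsection{The Mehler Kernel on the Half Line}\label{secfold}

Let $\phi(x)=\sqrt{2/\pi}\,e^{-x^{2}/2}$, and let $\mu$ be the probability measure on $[0,\infty)$ with density $\phi$. Until Section \ref{seclocal}, integrals without limits are over $[0,\infty)$. For $|\rho|<1$, put
$$\sigma=\sqrt{1-\rho^{2}},\qquad\tau=\frac{\rho}{\sigma^{2}},\qquad w(x)=e^{-\rho\tau x^{2}/2},\qquad
K(x,y)=\frac{w(x)w(y)}{\sigma}\cosh(\tau xy).$$
Two standard Gaussians with correlation $\rho$ have joint density $\sigma^{-1}w(x)w(y)e^{\tau xy}$ with respect to $\gamma_{1}\times\gamma_{1}$. If $A=-A$, averaging over the sign of $x$ turns this density into $K$. Therefore
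\begin{equation}\label{fold}
S_{\rho}(A,B)=Q(f,g):=\iint f(x)g(y)K(x,y)\,d\mu(x)d\mu(y),
\end{equation}
where $f=1_{A}$ and $g(y)=\frac12(1_{B}(y)+1_{B}(-y))$. Since $K$ is even in $\rho$, it is enough to consider $\rho>0$.

\section{Elementary Estimates}\label{secest}

\begin{lemma}\label{lem1}
Let $r>0$ and $a=\mu([0,r])$. Then
\begin{equation}\label{mills}
r\,\mu((r,\infty))\leq\phi(r),\qquad\quad
a(1-a)\leq r\phi(r)=\int_{0}^{r}(1-x^{2})\,d\mu(x)\leq1.
\end{equation}
\end{lemma}
\begin{proof}
The first bound is Mills' inequality: $r\mu((r,\infty))\leq\int_{r}^{\infty}x\,d\mu=\phi(r)$. The identity, and with it the last bound, follows from $(x\phi)'=(1-x^{2})\phi$. We now have $r\phi(r)\geq r^{2}(1-a)$ and $r\phi(r)\geq(1-r^{2})a$. Average these two inequalities with weights $a$ and $1-a$.
\end{proof}

\begin{lemma}\label{lem2}
Let $0<\rho\leq1/12$ and $\kappa=\tau^{2}/\sigma$. For all $x,y,s>0$,
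\begin{align}
-(T_{\rho}1_{[-s,s]})'(x)&\geq\kappa\,\big(s\phi(s)-\rho^{2}\big)\,xw(x),\label{gain}\\
\partial_{x}\partial_{y}K(x,y)&\leq\kappa\,\big(1+\tfrac{\rho^{2}}{2}\big)\,xw(x)\,yw(y)\,\big(\cosh(\tau x^{2})+\cosh(\tau y^{2})\big).\label{loss}
\end{align}
Moreover,
\begin{equation}\label{eta}
\int(\cosh(\tau x^{2})-1)\,d\mu(x)\leq3\rho^{2}.
\end{equation}
\end{lemma}
\begin{proof}
Differentiating $T_{\rho}1_{[-s,s]}(x)=\gamma_{1}\big([\frac{-s-\rho x}{\sigma},\frac{s-\rho x}{\sigma}]\big)$ gives
\begin{equation}\label{der}
-(T_{\rho}1_{[-s,s]})'(x)=\frac{\rho}{\sigma}\,\phi(s)w(s)w(x)\sinh(\tau sx)\geq\kappa\,\sigma^{2}w(s)\,s\phi(s)\,xw(x).
\end{equation}
Here $\sigma^{2}w(s)\geq1-\rho^{2}(1+s^{2}/2)$, because $e^{-z}\geq1-z$. The function $(1+s^{2}/2)s\phi(s)$ is largest at $s=\sqrt2$, where it equals $4/(e\sqrt{\pi})<1$. This proves \eqref{gain}.

Next, differentiating $K$ gives
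$$\partial_{x}\partial_{y}K=\frac{w(x)w(y)}{\sigma}\Big[\tau^{2}(1+\rho^{2})\,xy\cosh(\tau xy)+\tau\big(1-\rho\tau(x^{2}+y^{2})\big)\sinh(\tau xy)\Big].$$
Since $0\leq\sinh z\leq z\cosh z$ for $z\geq0$, the bracket is at most $\tau^{2}(2+\rho^{2})xy\cosh(\tau xy)$. By $xy\leq(x^{2}+y^{2})/2$ and convexity, $2\cosh(\tau xy)\leq\cosh(\tau x^{2})+\cosh(\tau y^{2})$. This proves \eqref{loss}.

Finally, $\int e^{\pm\tau x^{2}}d\mu=(1\mp2\tau)^{-1/2}$. The mean of these two numbers is at most their quadratic mean $(1-4\tau^{2})^{-1/2}\leq1+2\tau^{2}/(1-4\tau^{2})$. This is at most $1+3\rho^{2}$, since $\tau\leq1.01\rho<0.1$.
\end{proof}

\section{First Main Theorem}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{secfold} and \eqref{range} we may assume $0<\rho<1/12$. By \eqref{comp} we may complement both sets, so we may also assume $c(A)\geq0$. Put $p=r_{a}\phi(r_{a})$ and $q=r_{b}\phi(r_{b})$. Lemma \ref{lem1} and \eqref{range} give $0<p,q\leq1$ and $pq>9\rho^{2}$.

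\medskip
\noindent\textbf{Step 1.} Two nonnegative primitives.

With $f,g$ as in \eqref{fold}, define on $[0,\infty)$
$$u=1_{I_{a}}-f,\qquad v=1_{I_{b}}-g,\qquad U(x)=\int_{0}^{x}u\,d\mu,\qquad V(y)=\int_{0}^{y}v\,d\mu.$$
We have $u\geq0$ on $[0,r_{a})$, $-1\leq u\leq0$ on $(r_{a},\infty)$, and $\int u\,d\mu=0$. Hence $0\leq U(x)\leq\mu((x,\infty))$, and so $xU(x)\leq\phi(x)$ by \eqref{mills}. The same bounds hold for $V$. Define the nonnegative numbers
$$\alpha=\int xw(x)U(x)\,dx,\qquad\beta=\int yw(y)V(y)\,dy,\qquad\delta=\max(\alpha,\beta).$$
Using $w\leq1$ and integrating by parts,
\begin{equation}\label{ab}
2\alpha\leq\int(1-x^{2})u\,d\mu=p-c(A)\leq p,\qquad\quad 2\beta\leq-\int y^{2}v\,d\mu\leq1.
\end{equation}
Also, $xw(x)U(x)\leq\phi(x)$, the same bound for $V$, and \eqref{eta} give
\begin{equation}\label{tail}
\int xw(x)U(x)\cosh(\tau x^{2})\,dx\leq\alpha+3\rho^{2},\qquad
\int yw(y)V(y)\cosh(\tau y^{2})\,dy\leq\beta+3\rho^{2}.
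\end{equation}

\medskip
\noindent\textbf{Step 2.} Integration by parts.

Let $\Delta=S_{\rho}(I_{a},I_{b})-S_{\rho}(A,B)$. By bilinearity, $\Delta=Q(u,1_{I_{b}})+Q(1_{I_{a}},v)-Q(u,v)$. Since $u\,d\mu=dU$ and $v\,d\mu=dV$, it follows that
$$\Delta=-\int U\,(T_{\rho}1_{I_{b}})'\,dx-\int V\,(T_{\rho}1_{I_{a}})'\,dy-\iint U(x)V(y)\,\partial_{x}\partial_{y}K(x,y)\,dxdy.$$
There are no boundary terms: $U$ and $V$ vanish at $0$ and are $O(\phi)$, while $K$ and its derivatives are bounded by a polynomial times $e^{\tau(x^{2}+y^{2})/2}$, with $\tau<1$.

As $U,V\geq0$, we may apply \eqref{gain} to the first two terms, and \eqref{loss} and \eqref{tail} to the third:
\begin{align*}
\Delta/\kappa&\geq(q-\rho^{2})\alpha+(p-\rho^{2})\beta-\big(1+\tfrac{\rho^{2}}{2}\big)\big(2\alpha\beta+3\rho^{2}(\alpha+\beta)\big)\\
&=q\alpha+(p-2\alpha)\beta-\rho^{2}\Big(\alpha\beta+\big(4+\tfrac32\rho^{2}\big)(\alpha+\beta)\Big)\\
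&\geq q\alpha+(p-2\alpha)\beta-9\rho^{2}\delta.
\end{align*}
The last line uses $\alpha\beta\leq\delta/2$, $\alpha+\beta\leq2\delta$ and $3\rho^{2}\leq1/2$.

\medskip
\noindent\textbf{Step 3.} The gain exceeds the loss.

By \eqref{ab}, $p-2\alpha\geq0$ and $2\beta\leq1$. Since $p,q\leq1$, the quantity $q\alpha+(p-2\alpha)\beta$ is at least $pq\alpha$. It is also at least $q\alpha\cdot2\beta+q(p-2\alpha)\beta=pq\beta$. Therefore
$$\Delta\geq\kappa\,(pq-9\rho^{2})\,\delta\geq0.$$
If $\Delta=0$, then $\delta=0$, so $U$ and $V$ vanish identically. Thus $f=1_{I_{a}}$ and $g=1_{I_{b}}$ almost everywhere. Wherever $g(y)\in\{0,1\}$ we have $1_{B}(y)=1_{B}(-y)=g(y)$. So $A=I_{a}$ and $B=I_{b}$ up to null sets.
\end{proof}

\section{Comparison of the Two Candidates}\label{secwhich}

\begin{proof}[Proof of Proposition \ref{which}]
We use the maximum principle. Let $h=S_{\rho}(I_{a},O_{b})$, $\tilde h=S_{\rho}(O_{a},I_{b})$ and $D(\rho,a,b)=h-\tilde h$. On the prism $0\leq\rho\leq1$, $0\leq b\leq a\leq1$, the function $D$ is continuous, and it is smooth in the interior. It vanishes on each of the faces $\rho=0$, $\rho=1$, $b=0$, $a=1$ and $a=b$.

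Suppose $D\geq0$ at some interior point. Then $D$ attains its maximum at an interior point $(\rho,a,b)$. By \eqref{comp}, $D(\rho,a,b)=D(\rho,1-b,1-a)$. Since $a+(1-b)>1$, we may assume $a>1/2$, so that $\phi(r_{a})<\phi(r_{1-a})$. Now
$$h=\int_{0}^{r_{a}}T_{\rho}1_{O_{b}}\,d\mu,\qquad\tilde h=b-\int_{0}^{r_{1-a}}T_{\rho}1_{I_{b}}\,d\mu,\qquad\frac{dr_{a}}{da}=\frac{1}{\phi(r_{a})}.$$
So the Ornstein-Uhlenbeck equation $-\rho\,\partial_{\rho}T_{\rho}g=(\phi\,(T_{\rho}g)')'/\phi$ gives
\begin{align*}
-\rho\,\partial_{\rho}h&=\phi(r_{a})\,(T_{\rho}1_{O_{b}})'(r_{a})=\phi(r_{a})^{2}\,\partial_{a}^{2}h,\\
-\rho\,\partial_{\rho}\tilde h&=-\phi(r_{1-a})\,(T_{\rho}1_{I_{b}})'(r_{1-a})=\phi(r_{1-a})^{2}\,\partial_{a}^{2}\tilde h.
\end{align*}
Both quantities are positive by the identity in \eqref{der}, which holds for all $0<\rho<1$. They are equal at the maximum, where $\partial_{\rho}D=0$. Hence $\partial_{a}^{2}D>0$ at the maximum, a contradiction. So $D<0$ in the interior.

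For the second inequality, expand \eqref{fold} at $\rho=0$ to get $S_{\rho}(A,B)=ab+\frac{\rho^{2}}{2}c(A)c(B)+o(\rho^{2})$. Let $P(a)=r_{a}\phi(r_{a})=c(I_{a})=-c(O_{1-a})$. Letting $\rho\to0$ in $D/\rho^{2}<0$ shows that $P(a)/P(1-a)$ is nondecreasing on $(0,1)$. This ratio is real analytic, and it is not constant since $P'(1/2)=1-r_{1/2}^{2}\neq0$. So it is strictly increasing, which is the claim.
\end{proof}

\section{Local Optimality}\label{seclocal}

The plan here is that of \cite[Sections 9 and 10]{Hei15}. Polar coordinates take the place of the general second variation formula, and the Cauchy-Schwarz inequality gives the required estimate on the sphere.

\begin{proof}[Proof of Theorem \ref{local}]
By \eqref{comp} and $F(A)=F(A^{c})$, we may take $A_{0}$ to be the ball. Let $|\Sigma|$ be the area of $\Sigma$, and let $\omega$ be the value of the Gaussian density on $\Sigma$. For small $t$, the boundary of $A_{t}$ is a radial graph, with radius $r+tf(x)+O(t^{2})$ in the direction of $x\in\Sigma$. In particular, the volume constraint gives $\int_{\Sigma}f=0$.

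Let $k(x,y)=k(y,x)$ be a smooth kernel for which $\int_{A_{0}}k(x,y)\,d\gamma_{n}(y)$ is a radial function $W(|x|)$. Put $E_{k}(A)=\int_{A}\int_{A}k\,d\gamma_{n}d\gamma_{n}$ and $u_{t}=1_{A_{t}}-1_{A_{0}}$. The volume constraint and polar coordinates give
\begin{equation}\label{second}
\begin{aligned}
E_{k}(A_{t})-E_{k}(A_{0})
&=2\int_{\R^{n}}\big(W(|x|)-W(r)\big)u_{t}\,d\gamma_{n}
+\int_{\R^{2n}}k\,(u_{t}\otimes u_{t})\,d\gamma_{2n}+o(t^{2})\\
&=t^{2}\Big[\omega W'(r)+\omega^{2}\int_{\Sigma}\int_{\Sigma}k(x,y)f(x)f(y)\Big]+o(t^{2}).
\end{aligned}
\end{equation}

Take $k$ to be either $k_{0}(x,y)=\sum_{i,j}(\delta_{ij}-x_{i}x_{j})(\delta_{ij}-y_{i}y_{j})$ or the part of this sum with $i=j$. In the second case $E_{k}=F$. The divergence theorem gives $\int_{A_{0}}(\delta_{ij}-y_{i}y_{j})\,d\gamma_{n}=\delta_{ij}\,\omega r|\Sigma|/n$. So in both cases $W(s)=(n-s^{2})\,\omega r|\Sigma|/n$.

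Let $M$ be the matrix $\int_{\Sigma}xx^{T}f(x)$ in the first case, and its diagonal part in the second. Then $M$ has trace zero, and the double integral over $\Sigma$ in \eqref{second} equals
$$\|M\|^{2}:=\sum_{i,j}M_{ij}^{2}=\int_{\Sigma}\langle Mx,x\rangle f(x).$$
A standard Gaussian vector $Z$ satisfies $\mathbb{E}\langle MZ,Z\rangle^{2}=2\|M\|^{2}$ and $\mathbb{E}|Z|^{4}=n(n+2)$. By homogeneity, $\int_{\Sigma}\langle Mx,x\rangle^{2}=\frac{2r^{4}|\Sigma|}{n(n+2)}\|M\|^{2}$. The Cauchy-Schwarz inequality now gives $\|M\|^{2}\leq\frac{2r^{4}|\Sigma|}{n(n+2)}$, so the bracket in \eqref{second} is at most
$$\frac{2\omega^{2}r^{2}|\Sigma|}{n}\Big(\frac{r^{2}}{n+2}-1\Big).$$
Equality holds when $f$ is a multiple of $x_{1}^{2}-x_{2}^{2}$, since then $\langle Mx,x\rangle$ is a positive multiple of $f$. This $f$ arises from an odd vector field that, near $\Sigma$, is a multiple of $(x_{1}^{2}-x_{2}^{2})|x|^{-n-2}e^{|x|^{2}/2}x$. Its product with the Gaussian density is divergence free near $\Sigma$, so $\gamma_{n}(A_{t})$ is constant for small $t$. This proves the statements about $F$.

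For symmetric $A$ we have, as in \eqref{fold}, $S_{\rho}(A,A)=\gamma_{n}(A)^{2}+\frac{\rho^{2}}{2}E_{k_{\rho}}(A)$, where
$$k_{\rho}(x,y)=\frac{2}{\rho^{2}}\Big(\sigma^{-n}w(|x|)w(|y|)\cosh(\tau\langle x,y\rangle)-1\Big).$$
This kernel is rotation invariant, so \eqref{second} applies to it. As $\rho\to0$, it converges in $C^{1}$ on compact sets to $n-|x|^{2}-|y|^{2}+\langle x,y\rangle^{2}=k_{0}(x,y)$. Hence the bracket for $k_{\rho}$ converges to the bracket for $k_{0}$, uniformly over $f$ with $\int_{\Sigma}f^{2}=1$. The statements about $S_{\rho}$ follow.
\end{proof}

\end{document}
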